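\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\setlist[enumerate]{label=(\alph*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cyc}{cyc}

\title{Maximum degree and a phase transition in the degrees of random graphs of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a uniformly random labelled graph with $n$ vertices and genus at most $g=g(n)$, and show that its degree sequence has a phase transition at $g=n\,4^{\sqrt{\log_2 n}}$. Suppose that $g/n\to\infty$ and $g=n\,4^{(\beta+o(1))\sqrt{\log_2 n}}$. With high probability the average degree is asymptotic to $d=2g/((3-4\log 2)n)$ whenever $\beta\ne1$. If $\beta<1$, the degrees are spread log-uniformly between $1$ and $d$. If $\beta>1$, almost all of them are $(1+o(1))d$. Below the transition we also find the order of the maximum degree. It is $\Theta(\log n)$ for every $g=O(n)$, it is $\Theta(d\log d\log n)$ for $\beta<1$, and it is $(1+o(1))\,d\log d\log n$ for $\beta=0$.
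\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Motivation}
The degrees of a sparse Erd\H{o}s--R\'enyi random graph $G(n,m)$ behave like the loads of $n$ bins that receive $2m$ balls. In particular, once their average tends to infinity, almost all of them are close to it with high probability (\emph{whp}, that is, with probability $1-o(1)$ as $n\to\infty$). For $m=o(n\log n)$ the maximum degree $\Delta$ whp takes one of two values \cite{Bol}. One would like to know how much of this picture survives a topological constraint.

Kang and Missethan \cite{KM1} proved that two point concentration persists in the random planar graph with $m$ edges if $\limsup m/n<1$. They later showed that it fails for $m=\lfloor\mu n\rfloor$ with $1<\mu<3$ \cite{KM2}, where $\Delta$ has order $\log n$ \cite{DKS}. When the number of edges is not prescribed, McDiarmid and Reed \cite{MR} showed that whp a random planar graph has $\Delta=\Theta(\log n)$. Drmota, Gim\'enez, Noy, Panagiotou, and Steger \cite{DGNPS} determined the leading constant.

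The genus interpolates between the planar and the unconstrained model. Let $\cS_g(n)$ be the class of graphs on $[n]=\{1,\dots,n\}$ that embed in the orientable surface of genus $g=g(n)$, and let $S_g(n)$ be a uniformly random member. This is the random planar graph for $g=0$ and the binomial random graph $G(n,1/2)$ for $g\ge n^2/12$. McDiarmid and Saller \cite{MS} set out to locate the changes from planar to Erd\H{o}s--R\'enyi behaviour in this model. For the maximum degree they obtained the following.

\begin{thm}[\cite{MS}]\label{thm:MSdeg}
If $g=o(n/\log^3n)$, then whp $\Delta(S_g(n))=\Theta(\log n)$.
\end{thm}

For non-decreasing $g=O(n/\log n)$ they proved a weaker version, valid for most $n$. For larger genus they bounded the numbers of edges and leaves, but we know of no earlier theorem on the maximum degree or the degree distribution. In simulations of random triangulations with $g\approx n$, Aste, Gramatica, and Di Matteo \cite{AGD} observed a range of degrees $k$ with frequency roughly proportional to $1/k$.

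In this paper we find the genus at which the degrees of $S_g(n)$ start to concentrate around their average. One might expect this to happen as soon as the average degree diverges. It happens much later, and in between the degrees resemble neither those of a planar graph nor those of $G(n,m)$.

\subsection{Main results}
Logarithms without a subscript are natural.

\begin{definition}
We set
\[
d:=\frac{2}{3-4\log 2}\cdot\frac gn\approx 8.8\,\frac gn
\qquad\text{and}\qquad \kappa:=\sqrt{\log_2 n}.
\]
The genus $g$ has \emph{exponent} $\beta\in[0,\infty)$ if $g/n\to\infty$ and $g/n=4^{(\beta+o(1))\kappa}$.
\end{definition}

There are three regimes. In the first, the conclusion of Theorem~\ref{thm:MSdeg} remains true.

\begin{thm}\label{thm:lin}
Let $g=O(n)$ and $S=S_g(n)$. Then whp $S$ has $\Theta(n)$ leaves and $\Delta(S)=\Theta(\log n)$.
\end{thm}

In the second, almost all degrees are far below the average, and the largest is far above it.

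\begin{thm}\label{thm:sub}
Let $g$ have exponent $\beta<1$, let $S=S_g(n)$, and fix $y\in(0,1]$. Then whp
\begin{enumerate}
\item $S$ has average degree $(1+o(1))d$ and has $(1+o(1))\,n/(4d\log d)$ leaves;
\item $S$ has $(y+o(1))n$ vertices of degree at most $d^{\,y}$;
\item $(1-\beta^2-o(1))\,d\log d\log n\le\Delta(S)\le(1+o(1))\,d\log d\log n$.
\end{enumerate}
In particular, if $g/n\to\infty$ and $\log(g/n)=o(\sqrt{\log n})$, then whp $\Delta(S)=(1+o(1))\,d\log d\log n$.
\end{thm}

In the third, the graph is almost regular, as $G(n,m)$ is.

\begin{thm}\label{thm:sup}
Let $g$ have exponent $\beta>1$ and $S=S_g(n)$. Then whp $S$ has average degree $(1+o(1))d$, and all but $o(n)$ of its vertices have degree $(1+o(1))d$.
\end{thm}

The last two theorems show at once that the median degree jumps at $\beta=1$.

\begin{coro}
Let $g$ have exponent $\beta$. Then whp the median degree of $S_g(n)$ is $d^{1/2+o(1)}$ if $\beta<1$, and $(1+o(1))d$ if $\beta>1$.
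\end{coro}

\subsection{Key techniques}
We compare graphs with \emph{maps}, that is, embedded multigraphs. The proofs in \cite{KM1} build a graph from its $2$-core. We use the \emph{$7$-core}, because the inequality $\frac12+\frac13+\frac17<1$ allows us to count its embeddings with characters of the symmetric group. This way of counting goes back to Liebeck and Shalev \cite{LiS} and Gamburd \cite{Gam}, and we use the character bounds of Larsen and Shalev \cite{LaS}. To return from maps to graphs we read off the faces from the short cycles, in the spirit of Thomassen \cite{Tho}. Our upper bounds on $\Delta$ come from the vertex splitting of McDiarmid and Reed \cite{MR}, which we refine so that it gives the correct constant.

\subsection{Outline of the paper}
Section~\ref{sec:pre} contains definitions and counting tools, and Section~\ref{sec:strategy} explains where the transition comes from. Section~\ref{sec:leaves} relates $\Delta$ to the number of leaves. In Section~\ref{sec:faces} we recover the faces of a map from its graph. Sections~\ref{sec:words} and~\ref{sec:long} count graphs below and above the transition. The main results are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:disc} lists what remains open.

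\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Graphs are simple, while multigraphs may have loops and multiple edges. The $7$-core is the maximal subgraph of minimum degree at least $7$. We always take $n$ large. Constants $C$ and $C_\eta$ may change from line to line.

Let $\mu$ be an integer partition with $f_k$ parts equal to $k$. We write $|\mu|=\sum kf_k$, $f=\sum f_k$, and $z_\mu=\prod k^{f_k}f_k!$. For a sub-multiset $\nu\subseteq\mu$ with multiplicities $s_k$ we put $\binom\mu\nu=\prod\binom{f_k}{s_k}$, so that
\begin{equation}\label{eq:z}
z_\mu=\tbinom\mu\nu\, z_\nu\, z_{\mu\setminus\nu}.
\end{equation}
There are $e^{O(\sqrt t)}$ partitions of size at most $t$. The number of cycles of a permutation $\tau$ is $\cyc(\tau)$.

\subsection{Graphs on surfaces}
We use the following standard facts \cite{MT}. A graph in $\cS_g(n)$ has at most $3n+6g$ edges. The genus is additive over components and is unchanged by joining two components with an edge. A minimum genus embedding of a connected graph is cellular. A contractible simple closed curve bounds a disc.

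\begin{thm}[{\cite[Theorem 2(c) and Section 3.3]{MS}}]\label{thm:conn}
If $g/n\to\infty$ and $g=o(n^2)$, then whp $S_g(n)$ is connected and has genus exactly $g$.
\end{thm}

\subsection{Hyperbolic maps}
A \emph{map} with $m$ edges is a triple $(\sigma,\alpha,\varphi)$ of permutations of the set $[2m]$ of \emph{darts}, where $\alpha$ is a perfect matching and $\sigma=\varphi\alpha$. The cycles of $\sigma$, $\alpha$, and $\varphi$ are the vertices, edges, and faces of a multigraph cellularly embedded in a closed oriented surface, which may be disconnected. The cycle types of $\sigma$ and $\varphi$ are the \emph{vertex type} and the \emph{face type}.

Every map, possibly with extra structure, has \emph{weight} $1/(2m)!$. Thus an isomorphism class has weight $1/|\mathrm{Aut}|$, and the maps of face type $\mu$ have total weight
\[
W(\mu):=(2m-1)!!/z_\mu .
\]
A map is \emph{hyperbolic} if all degrees are at least $7$ and all faces have length at least $3$. A component with $e$ edges of such a map has Euler characteristic at most $(\frac27-1+\frac23)e=-e/21$.

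\begin{thm}\label{thm:char}
Fix $k\in\mathbb N$ and $\eta>0$. Let $N\to\infty$ and let $\chi$ range over the irreducible characters of the symmetric group on $N$ points.
\begin{enumerate}
\item \textup{\cite[Theorem 1.1]{LaS}} For $N$ large, $|\chi(\tau)|\le\chi(1)^{1/k+\eta}$ for all $\chi$ and all $\tau$ with no cycle shorter than $k$.
\item \textup{\cite[Theorem 1.1]{LiS}} $\sum_\chi\chi(1)^{-\eta}=2+o(1)$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:count}
Let $\lambda$ be a partition of $2m$ into $v$ parts, all at least $7$, and $\mu$ a partition of $2m$ into $f$ parts, all at least $3$. The maps of vertex type $\lambda$ and face type $\mu$ have weight $(2+o(1))W(\mu)/z_\lambda$ if $m-v-f$ is even, uniformly as $m\to\infty$, and weight $0$ otherwise.
\end{lem}
\begin{proof}
By Frobenius' formula the weight is $\frac{W(\mu)}{z_\lambda}\sum_\chi\chi(\sigma)\chi(\alpha)\chi(\varphi)/\chi(1)$. If $m-v-f$ is odd, the signs of the three permutations are incompatible. Otherwise the two linear characters contribute $2$. Every other term is at most $\chi(1)^{-1/50}$ in absolute value, and these terms sum to $o(1)$, by Theorem~\ref{thm:char}.
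\end{proof}

Suppose that, besides faces of type $\mu$, we prescribe an ordered list of further faces of given lengths, each at least $3$, and mark a dart in each of them. The number of markings cancels the change in $z_\mu$. So for every $m$ the weight of these marked maps is at most
\begin{equation}\label{eq:marked}
C\,(2m-1)!!/(z_\lambda z_\mu).
\end{equation}

\subsection{Patches}
A \emph{patch} is a connected map with $b\ge0$ distinguished faces, called \emph{holes}, which are bounded by disjoint cycles. The other faces, and the vertices and edges not on holes, are \emph{inner}. If there are $j$ inner vertices, $e$ inner edges, and $f'$ inner faces, we put $\xi=e-j-f'$. This is minus the Euler characteristic of the surface with the holes removed. So $\xi\ge0$ unless that surface is a disc or a sphere.

Cutting a map along a subgraph $H$ without isolated vertices splits it into patches, whose holes correspond to the faces of the map induced on $H$. To glue given patches back, it suffices to mark one dart in each of these faces.

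\begin{lem}\label{lem:patch}
Let $\eta>0$. Up to isomorphism, there are at most $C_\eta^e(1+\eta)^\ell e^{\xi+2}$ patches with $e\ge1$ inner edges, holes of total length $\ell$, and a given value of $\xi$.
\end{lem}
\begin{proof}
Collapse each hole to a vertex. This gives a connected map with $e$ edges and genus $\gamma$, where $2\gamma=\xi+2-b$. Its edges split into a spanning tree, a spanning tree of the dual, and $2\gamma$ further edges. The first tree and the positions of the further edges are given by a word of length at most $2e$ in three letters, and the ends of the further edges can be paired in at most $(2e)^{2\gamma}$ ways. The remaining edges are non-crossing chords of a single face and are given by another such word. So there are at most $C^ee^{\xi+2}$ collapsed maps.

To recover the patch, choose the vertices that were holes, and distribute the $\ell$ boundary edges among their at most $2e$ corners. This can be done in at most $2^{e+1}\binom{\ell+2e}{2e}\le2^{e+1}(1+\eta)^{\ell+2e}\eta^{-2e}$ ways.
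\end{proof}

\section{Proof strategy}\label{sec:strategy}
This section is heuristic and is not used in the proofs.

\subsection{Graphs and maps}
A vertex of degree $k$ has $(k-1)!$ cyclic orders. Counting maps instead of graphs therefore replaces the Poisson weight $1/k!$ by $1/k$. A law proportional to $q^k/k$ has mean $d$ when $1-q\sim1/(d\log d)$. Such a law is log-uniform, and the largest of $n$ samples is about $d\log d\log n$. So Theorem~\ref{thm:sub} should hold as long as a typical graph determines its embedding, up to local changes.

\subsection{Location of the transition}
In a typical map, a proportion of order $2^{-k}$ of the edges lie on faces of length at least $k$. Suppose we look for the faces in order of length, and discard an edge once both its sides are known. When we reach length $k$, the remaining graph has degrees about $d2^{-k}$. It thus has about $(d2^{-k})^k$ cycles of length $k$ that are not faces. The maximum over $k$ is $n^{\beta^2+o(1)}$. For $\beta<1$ these cycles are too few to affect the degrees.

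For $\beta>1$ the long faces of a typical map cannot be recovered. All that the graph can record is which vertex receives each of their corners. This is a balls-into-bins experiment with far more than $n$ balls, and it forces the degrees to be almost equal.

\section{Leaves and maximum degree}\label{sec:leaves}

\begin{lem}\label{lem:split}
Let $g$ be arbitrary, $\eps>0$, $\rho=\rho(n)\ge n^{-1/2}$, and $a=\lceil\log n\rceil$. The probability that $S_g(n)$ has at least $\rho n$ leaves and a vertex of degree at least $(1+\eps)a/(4\rho)+4a$ is $o(1)$.
\end{lem}
\begin{proof}
For each such graph $G$ fix an embedding and such a vertex $v$. Choose a sequence $u_1,\dots,u_a$ of distinct leaves and delete their edges. If $k$ edges remain at $v$, then these edges and the corners between them form a cyclic sequence of $2k$ \emph{positions}. Choose $a$ positions at pairwise distance at least $3$. There are at least $(2k-5a)^a/a!$ choices, and $2k-5a\ge(1+\eps)a/(2\rho)$.

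The chosen positions bound $a$ closed intervals, which we number cyclically from a fixed starting point. Replace each edge $vw$ in the $i$-th interval by $u_iw$. An edge at a chosen position lies in two intervals and is replaced by two edges. Join $v$ to every $u_i$, and add any subset of the edges of the cycle $u_1\cdots u_a$. The resulting graph $G'$ embeds in the same surface.

Given $G'$, we recover $G$ by guessing $v$, contracting the edges at $v$, and guessing the former neighbour of each $u_i$. This takes at most $n^{a+1}$ guesses. Moreover, $G$ and $G'$ determine all choices. Indeed, an edge $vw$ was chosen exactly if $w$ is adjacent to two of the $u_i$, and a corner was chosen exactly if the two neighbours beside it are not adjacent to a common $u_i$. Hence the probability in question is at most
\[
\frac{n^{a+1}\,a!}{(\rho n-a)^a\,2^a\,\big((1+\eps)a/(2\rho)\big)^a}\le Can\,e^{-a}(1+\eps/2)^{-a}=o(1).\qedhere
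\]
\end{proof}

\begin{lem}\label{lem:leaves}
If $g=O(n)$, then there is a constant $\rho>0$ such that whp $S_g(n)$ has at least $\rho n$ leaves.
\end{lem}
\begin{proof}
Every $G\in\cS_g(n)$ has at most $Kn$ edges, for a constant $K$. So at least $n/2$ vertices are \emph{small}, meaning of degree at most $4K$. Embed a connected supergraph of $G$ on $[n]$ and take a spanning tree of it. The boundary of a thin neighbourhood of the tree is a simple closed curve that crosses edges of $G$ at most $2Kn$ times. Push the curve into one corner of each small vertex, so that it passes through these vertices. They cut it into arcs, at least $n/4$ of which have at most $8K$ crossings.

Choose such an arc, say from $u$ to $w$. Delete $u$ and the crossed edges. Join $w$ to the neighbours of $u$ and to the ends of the crossed edges, other than $u$ and $w$ themselves. Contracting the arc to a point shows that this graph embeds in the same surface, and $w$ has degree at most $24K$ in it. Finally attach $u$ as a leaf to any of the $n-1$ other vertices, obtaining $G'$.

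Apart from the last edge, $G$ and $G'$ differ only among $u$, $w$, and the neighbours of $w$. So $G'$ has at most $C$ more leaves than $G$, and $(G',u,w)$ leaves at most $C$ possibilities for $G$. Writing $p_l$ for the probability of at most $l$ leaves, we obtain $\frac n4(n-1)\,p_l\le C(l+C)n\,p_{l+C}$. Thus for a small constant $\rho$ we have $p_l\le p_{l+C}/2$ whenever $l\le2\rho n$. Iterating gives $p_{\rho n}=2^{-\Omega(n)}$.
\end{proof}

\section{Recovering the faces of a map}\label{sec:faces}

\subsection{Good faces}
The \emph{radial graph} of a map has a node for each vertex and each face, and an edge for each corner. It is drawn on the same surface. A \emph{noose of length $r\ge1$} is a cycle of the radial graph through $r$ vertices and $r$ faces. It is \emph{bad} if it is non-contractible and all its faces have length at least $r$. For $2\le K\le\infty$, a face is \emph{$K$-bad} if it lies on a bad noose of length at most $K$, and \emph{$K$-good} otherwise.

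\begin{lem}\label{lem:decode}
Let $H$ be a hyperbolic map and fix $K\ge2$, which we omit from the notation.
\begin{enumerate}
\item Every good face is bounded by a cycle.
\item If two vertices both lie on two distinct good faces, they are joined by an edge common to these faces.
\item The edges lying on good faces form a simple graph.
\item If a hyperbolic map $H'$ has the same multigraph and the same bad faces as $H$, then $H$ and $H'$ have the same faces of length at most $K$, up to orientation.
\end{enumerate}
\end{lem}
\begin{proof}
Consider a disc with boundary length $b$, divided into faces $F$. Suppose it has $v'$ interior vertices, all of degree at least $7$, and $e'$ interior edges, which have $\partial$ ends on the boundary. Euler's formula and $2e'\ge7v'+\partial$ give
\begin{equation}\label{eq:disc}
b-3=\sum_F(|F|-3)+e'-3v'\ge\sum_F(|F|-3)+(v'+\partial)/2 .
\end{equation}
Draw a contractible noose of length $r\le2$ as $r$ new edges. It bounds a disc with $b=r$ and with an end of an interior edge at each boundary vertex. Each of the $r$ faces along the boundary has length at least $2$. So \eqref{eq:disc} is violated if $r=1$. If $r=2$, it forces the disc to contain just one edge, joining the two vertices. A noose of length at most $2$ through a good face is contractible, so (a) and (b) follow.

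Next let $Z$ be a cycle of length $k\le K$, each of whose edges lies on a good face of length at least $k$. Pushing each edge into such a face deforms $Z$ into a closed walk of the radial graph. Every cycle in the subgraph traced by this walk is a noose of length at most $k$ through good faces of length at least $k$, and so is contractible. These cycles generate the fundamental group of the subgraph. Hence $Z$ is contractible and bounds a disc. By \eqref{eq:disc} we have $k\ge3$, which proves (c).

We prove (d) by induction on the length $k$. Call a face \emph{known} if it is bad or shorter than $k$, so that $H$ and $H'$ have the same known faces. Let $Z$ bound a good face of $H'$ of length $k$. Each edge of $Z$ has at most one side on known faces. In $H$ it therefore lies on a good face of length at least $k$, so $Z$ bounds a disc $D$ in $H$.

Suppose all faces in $D$ are known. Together with $Z$ they are faces of $H'$ that cover both sides of each of their edges. They then form a component of $H'$ of Euler characteristic $2$, which is impossible. So $D$ contains a face of length at least $k$, and by \eqref{eq:disc} this face is all of $D$. Thus $Z$ bounds a face of $H$. The converse follows by symmetry.
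\end{proof}

\subsection{Bad nooses in a random map}
\begin{definition}
A partition $\mu=\mu(n)$ of $2m$, with $m\to\infty$, is \emph{tame} if all parts are at least $3$ and $kf_k\le Cm(1/2+o(1))^k$ uniformly in $k$. In particular, all parts are $O(\log m)$.
\end{definition}

\begin{lem}\label{lem:noose}
Let $\mu$ be tame, $1\le v=o(m)$, and $m-v-f$ even. Let $H$ be a uniformly random hyperbolic map with $v$ vertices and face type $\mu$.
\begin{enumerate}
\item For fixed $\eta>0$ and all $r$, the expected number of bad nooses of length $r$ is at most
\[
\big(C_\eta\,(m/v)\log m\big)^r\,(1/2+\eta)^{r^2}.
\]
\item Whp $H$ has at most $C$ components.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a(N,v)=\frac1{v!}\sum(k_1\cdots k_v)^{-1}$, summed over $k_1,\dots,k_v\ge7$ with sum $N$. This is the sum of $1/z_\lambda$ over the admissible vertex types. By Lemma~\ref{lem:count} our maps have weight at least $W(\mu)a(2m,v)$. For $v\ge1$ we have
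\begin{equation}\label{eq:a}
\frac{a(N-1,v)}{a(N,v)}\le2,\qquad\frac{a(N-7,v-1)}{a(N,v)}\le7v,\qquad\frac{a(N,v+1)}{a(N,v)}\le\frac{2\log N}v ,
\end{equation}
as one sees by increasing $k_1$, appending a $7$, and merging $k_1$ with $k_2$, respectively.

(a) Take a bad noose of length $r$, so $r=O(\log m)$. Split each of its vertices into two, joined by a new \emph{marked} edge that crosses the noose. Delete the marked edges. The faces on the noose merge into an annulus, and the remaining map has two new faces. Now repeat the following step as long as possible: delete a vertex of degree at most $6$, or, if there is none, delete an edge of a face of length at most $2$. We end with a hyperbolic map $H_0$, having deleted $j$ vertices and $e$ unmarked edges.

To bound $e$, consider $\sum_F\max\{3-|F|,0\}$ over the faces of the current map. It is at most $4$ initially, and deleting an edge raises it by at most $4$. A step of the second kind merges two distinct faces, of lengths $l\le2$ and $l'$, into one of length $l+l'-2$, and so lowers it by at least $1$. Steps of the first kind delete at most $6j$ edges. Hence $e\le30j+4=o(m)$.

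Each deletion enlarges the region containing the noose. So everything deleted lies in a single patch $R$, which has $j$ inner vertices and $e+r$ inner edges. Let $f'$, $\ell$, and $\xi=e+r-j-f'$ be its other parameters. Since $R$ contains a non-contractible curve, $\xi\ge0$. The $f'$ faces of $H$ inside $R$ have total length $\ell+2e$, and $\ell+2e\ge r^2$ as the noose is bad. At least $j-r$ vertices of $H$ have lost all their darts, so $2e\ge7(j-r)$.

The map and the noose are recovered by gluing $R$ into $H_0$ and contracting the marked edges. Fix $R$ with its marked edges, and let $\mu'$ be $\mu$ without the faces inside $R$. By \eqref{eq:marked}, $R$ contributes to the expectation at most
\[
C\,\frac{(2m-2e-1)!!}{(2m-1)!!}\cdot\frac{z_\mu}{z_{\mu'}}\cdot\frac{a(2m-2e,\,v+r-j)}{a(2m,v)} .
\]
The first ratio is at most $m^{-e}$. By tameness the second is at most $(Cm)^{f'}(1/2+\eta)^{\ell+2e}$. By \eqref{eq:a} the third is at most $4^e7^jv^{j-r}(2\log 2m)^r$. As $j+f'\le e+r$, the contribution is at most
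\begin{equation}\label{eq:contr}
C^{e+r}(\log m)^r\,(m/v)^{r-j}\,m^{-\xi}\,(1/2+\eta)^{\ell+2e}.
\end{equation}
By Lemma~\ref{lem:patch} there are at most $C_\eta^{e+r}(1+\eta)^\ell(e+r)^{\xi+2}$ choices of $R$. The sum over $\xi\ge0$ is geometric with ratio $o(1)$. For small $\eta$, the sum of $(1+\eta)^\ell(1/2+\eta)^{\ell+2e}$ over $\ell\ge\max\{0,r^2-2e\}$ is at most $C(1/2+2\eta)^{r^2}$. Finally, the sum of $C_\eta^e(v/m)^j$ over $j\ge0$ and $e\le30j+4$ is bounded. This proves (a), with $2\eta$ in place of $\eta$.

(b) A component with $e\le cm$ edges, where $c<1/2$, is a patch without holes and with $\xi\ge e/21$. The bound \eqref{eq:contr} applies to it with $r=0$. So the expected number of such components is at most $\sum_{1\le e\le cm}C^e(e/m)^{e/21}$. This is $o(1)$ if $c$ is small. There are at most $1/c$ other components.
\end{proof}

\section{Decorated maps and random words}\label{sec:words}
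Throughout this section $g$ has exponent $\beta<1$.

\subsection{Decorations}
Let $K$ be a vertex, an edge, or a cycle of length $k\ge3$. A \emph{decoration} of $K$ of \emph{size} $i\ge0$ is a connected planar graph $D$, consisting of the induced subgraph $K$ and $i$ labelled new vertices, with the following properties.
\begin{itemize}
\item The new vertices can be deleted one by one so that each has degree at most $6$ when it is deleted.
\item If $K$ is an edge, every component of $D-K$ has both ends of $K$ as neighbours.
\item If $K$ is a cycle, then $D$ has a plane drawing in which $K$ bounds a face, and no component of $D-K$ has all its neighbours within one edge of $K$.
\end{itemize}
Let $i!\,V_i$, $i!\,E_i$, and $i!\,F_{k,i}$ be the numbers of decorations in the three cases, and put $E(x)=\sum E_ix^i$. Then $V_0=V_1=E_0=F_{k,0}=1$. A decoration has at most $6i$ new edges, so Lemma~\ref{lem:patch} gives
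\begin{equation}\label{eq:dec}
V_i,\,E_i\le C^i\qquad\text{and}\qquad F_{k,i}\le C_\eta^i(1+\eta)^k .
\end{equation}

A \emph{decorated map} is a hyperbolic map $H$ with a decoration of each vertex, edge, and face. Here a face is viewed as the cycle of its corners, and an edge as joining its two darts. The vertices of $H$ and the new vertices are together labelled bijectively by $[n]$. Attaching the decorations to $H$ gives a multigraph on $[n]$ that embeds in the surface of $H$ and has $7$-core $H$.

The \emph{profile} of a decorated map consists of three multisets: the pairs (degree, size of decoration) of the vertices, the pairs (length, size of decoration) of the faces, and the sizes of the decorations of the edges.

\subsection{Random words}
We encode profiles by words. There are \emph{vertex letters} $(\bullet,k,i,i')$ of \emph{degree} $k\ge7$, \emph{face letters} $(\circ,k,i,i')$ of \emph{length} $k\ge3$, and \emph{stars} $(\star,i')$, where $i,i'\ge0$. Degree, length, and $i$ are $0$ where not defined. The \emph{order} of a letter is $i+i'$, plus one for a vertex letter. The profile of a word consists of the pairs $(k,i)$ of its vertex letters, the pairs $(k,i)$ of its face letters, and the entries $i'$ of all its letters.

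Given $x,q,\zeta\in(0,1)$, put $w_0=2/(q\zeta)^2$ and $w=w_0E(x)$, and let
\begin{gather*}
\pi(\bullet,k,i,i')=w_0E_{i'}x^{i'}\,\frac{q^k}k\,V_ix^{i+1},\qquad
\pi(\circ,k,i,i')=w_0E_{i'}x^{i'}\,\frac{\zeta^k}k\,F_{k,i}x^i,\\
\pi(\star,i')=w_0E_{i'}x^{i'}\,p/w ,
\end{gather*}
where $p$, the probability of a star, makes the total equal to $1$. A random word has independent letters with law $\pi$, and we also write $\pi$ for its law. The following lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:par}
We can choose $x,q,\zeta$ so that a random letter has mean degree $2$, mean length $2$, and mean order $n/M$, where $M:=2g/p$. Moreover,
\[
\zeta\to\tfrac12,\quad w\to8,\quad p\to p_0:=6-8\log2,\quad 1-q\sim4x\sim\frac1{d\log d},\quad M\sim\frac{dn}2,
\]
and a letter is a vertex letter with probability $(1+o(1))n/M$.
\end{lem}

We fix this choice and put $Z_h:=n!\,h!\,x^{-n}(w/p)^h$.

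\begin{lem}\label{lem:words}
Let $\mathcal W$ be the set of words with a given profile. Suppose they have $m$ letters, $h$ stars, total order $n-j$, total degree $2m$, and total length $2m-\ell$.
\begin{enumerate}
\item If $j=\ell=0$, $h$ is even, and $m$ is large, then the decorated maps with this profile have weight at least $Z_h\pi(\mathcal W)/(2m)$.
\item Fix patches with $j$ inner vertices in total and holes of total length $\ell$. Consider decorated maps on $[n]$ in which some faces are glued to these holes instead of being decorated, and are left out of the profile. Those with the given profile have weight at most $CZ_hx^j\zeta^\ell\pi(\mathcal W)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let the words have $v$ vertex letters and $f$ face letters. Let $\Pi$ be the product of all the factors $1/k$, $V_i$, $F_{k,i}$, and $E_{i'}$ of the profile. Let $X$ be the number of ways to arrange its three multisets into three sequences. By Lemma~\ref{lem:count} and \eqref{eq:marked}, the weight is at least $n!\,(2m-1)!!\,X\Pi/(v!f!)$ in case (a), and at most $C$ times this in case (b).

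There are $Xm!/(h!v!f!)$ words in $\mathcal W$, each of probability $2^mx^{n-j}\zeta^{-\ell}(p/w)^h\Pi$. It remains to note that $1/(2m)\le(2m-1)!!/(2^mm!)\le1$.
\end{proof}

\subsection{From words to graphs}
\begin{lem}\label{lem:lower}
We have $|\cS_g(n)|\ge Z_{2g}\exp(-n^{\beta^2+o(1)})$.
\end{lem}
\begin{proof}
We first choose a profile. Take $\lfloor M\pi(a)\rfloor$ copies of each letter $a$. There are $n^{o(1)}$ letters with $k+i+i'\le x^{-1}\log^2n$. By \eqref{eq:dec}, all other letters together contribute $o(1/M)$ to the total probability and to the means in Lemma~\ref{lem:par}. So, with $m$ the number of letters taken, the following hold up to errors $n^{o(1)}$: there are $h:=2g-2\lceil\log n\rceil$ stars, the total order is $n$, and the total degree and total length are both $2m$.

We make these conditions exact, using only letters with $i=i'=0$. First add or remove stars and vertex letters of degree $7$. Then exchange degrees $7$ and $8$, and lengths $3$ and $4$. These five letters have $n^{1-o(1)}$ copies each. So the final multiplicities satisfy $n_a\le(1+n^{-1+o(1)})m\pi(a)$, and only $n^{o(1)}$ of them are non-zero. By Stirling's formula, $m!\prod_a\pi(a)^{n_a}/n_a!\ge\exp(-n^{o(1)})$.

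Consider all decorated maps with this profile, except that the degrees are left arbitrary. By Lemma~\ref{lem:words}(a) they have weight at least $Z_{2g}\exp(-n^{o(1)})$. Their underlying map $H$ is uniform among the hyperbolic maps with a given number $v\sim n$ of vertices and a given face type, which is tame by \eqref{eq:dec}. We apply Lemma~\ref{lem:noose} and use $\max_r r(2\beta\kappa-r)=\beta^2\log_2n$. By Markov's inequality, for at least half of the weight, $H$ has at most $n^{\beta^2+o(1)}$ faces that are $\infty$-bad and has at most $C$ components. We keep these decorated maps. Their total genus is at most $h/2+C\le g$.

Attach the decorations. Delete the edges on bad faces, and the edges in the decorations of these edges and faces. By Lemma~\ref{lem:decode}(a) and (c) we obtain a simple graph $G\in\cS_g(n)$. It suffices to show that $G$ arises from at most $\exp(n^{\beta^2+o(1)})$ isomorphism classes of the decorated maps we kept.

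This many guesses specify the bad faces and the deleted decorations. Taking the $7$-core then gives the multigraph of $H$. Lemma~\ref{lem:decode}(d) gives all faces up to orientation, and hence gives $H$ up to reflecting components.

Finally, each remaining component of $G-V(H)$ must be assigned to a vertex, an edge, or a face. We claim that its set $U$ of neighbours in $H$ decides this. If $|U|=1$, it belongs to that vertex. If $U$ is an edge between two good faces, it belongs to that edge, because by Lemma~\ref{lem:decode}(b) any good face containing $U$ has $U$ as an edge. Otherwise it belongs to a good face containing $U$. If there were two such faces, Lemma~\ref{lem:decode}(b) would force them to be bounded by the same triangle. Its vertices would then have degree $2$, which is impossible.
\end{proof}

Conversely, let $G\in\cS_g(n)$ be connected, of genus $g$, and with non-empty $7$-core $H$. Fix a cellular embedding of genus $g$. The map induced on $H$ is hyperbolic, since $H$ is simple. Cut the surface along $H$. We call the patches that are not discs, and their inner vertices, \emph{exceptional}.

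Any component of $G-V(H)$ outside the exceptional patches lies in a face of $H$. Assign it to a vertex if it is attached at a single corner, to an edge if it is attached at exactly two consecutive corners, and to the face otherwise. This presents $G$ as in Lemma~\ref{lem:words}(b) and defines the \emph{profile of $G$}. The words with this profile have $m\le7g$ letters. By Euler's formula they have $2g-2-\xi$ stars, where $\xi\ge0$ is summed over the exceptional patches.

\begin{thm}\label{thm:transfer}
Fix $\gamma\in(\beta^2,1)$. Let $\mathcal B$ be a set of profiles such that, for each $m\le7g$, a random word with $m$ letters has its profile in $\mathcal B$ with probability at most $\exp(-n^\gamma)$. Then whp $S_g(n)$ has a profile, this profile is not in $\mathcal B$, there are at most $n^\gamma$ exceptional vertices, and $\xi\le n^\gamma$.
\end{thm}
\begin{proof}
A graph with empty $7$-core has at most $6n$ edges. There are at most $n^{12n}$ of these, whereas $Z_{2g}\ge(2g)!$. So by Theorem~\ref{thm:conn} and Lemma~\ref{lem:lower}, whp $S_g(n)$ has a profile.

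Each graph gives a structure of weight one in Lemma~\ref{lem:words}(b). We have $Z_{2g-i}\le g^{-i}Z_{2g}$, since $(2g)!/(2g-i)!\ge(2g/3)^i$ and $w/p\ge2$. An exceptional patch has $\xi\ge0$, $1\le j\le n$, and $e\le6j$. By Lemma~\ref{lem:patch}, the sum of $(2x)^j\zeta^\ell(2/g)^\xi$ over all such patches is at most
\[
\sum_{j=1}^n(Cx)^j\sum_{\ell\ge0}(1.1\zeta)^\ell\sum_{\xi\ge0}(12j/g)^\xi=O(x).
\]
Hence the same sum over multisets of patches, with $j,\ell,\xi$ now denoting totals, is at most $2$.

By Lemma~\ref{lem:words}(b), summed over $m\le7g$, at most $CgZ_{2g}2^{-n^\gamma}$ graphs have $j>n^\gamma$, or $\xi>n^\gamma$, or a profile in $\mathcal B$. This is $o(|\cS_g(n)|)$ by Lemma~\ref{lem:lower}.
\end{proof}

\section{Long faces}\label{sec:long}
Throughout this section $g$ has exponent $\beta>1$. Let $y\in(0,1)$ satisfy $y+1/y=2\beta$. Fix $\delta\in(0,y)$ so small that
\[
\max\Big\{\beta,\ \frac1y-y+2\delta\Big\}<\frac1{y+\delta}<\frac1y-\delta .
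\]
Put $k_0=\lceil(y-\delta)\kappa\rceil$, $k_1=\lceil(y+\delta)\kappa\rceil$, and $T=n^{1+1/k_1}$. The choice of $\delta$ gives
\begin{equation}\label{eq:T}
\max\{\sqrt{gn},\ g4^{-k_0}\}\le T2^{-\Omega(\kappa)}\qquad\text{and}\qquad g2^{-k_1}\ge T2^{\Omega(\kappa)} .
\end{equation}
A face, or a part of a partition, is \emph{long} if its length is at least $k_0$, and \emph{short} otherwise. Let $\bar\mu$ consist of the long parts of $\mu$. For $c>0$ define
\[
A(\nu):=\log\frac{|\nu|!}{z_\nu\,n^{|\nu|}},\qquad P_c(\mu):=\max_{\nu\subseteq\bar\mu}\big(A(\nu)+c|\nu|\big)\ge0 .
\]
We will bound numbers of graphs from both sides in terms of $W(\mu)e^{-P_c(\mu)}$. The lower bound holds for every $c>0$. For graphs with uneven degrees, the upper bound holds for some $c>0$.

\subsection{Irregular graphs and balls into bins}
A graph on $[n]$ with $m$ edges is \emph{$\eps$-irregular} if the degrees in some set $U\subseteq[n]$ sum to at most $(|U|/n-\eps)2m$.

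\begin{lem}\label{lem:irr}
For every $\eps\in(0,1)$ there is $c>0$ with the following property. For every partition $\mu$ of $2m=\Theta(g)$, at most $W(\mu)\exp(-P_c(\mu)+O(n\log^3n))$ connected $\eps$-irregular graphs on $[n]$ have an embedding of face type $\mu$.
\end{lem}
\begin{proof}
Let $\nu\subseteq\bar\mu$ and $t=|\nu|$. Given an embedded graph, number its darts and choose faces of type $\nu$, in one of $(2m)!\binom\mu\nu$ ways. Record the set $L$ of the $t$ darts in these faces, the restriction $\varphi'$ of $\varphi$ to the other darts, the matching $\alpha$, and the vertex of each dart. This record determines the graph and the choices made.

The partial permutation $\varphi'\alpha$ is a restriction of $\sigma$. It splits the darts into $t$ paths, starting in $L$, and at most $n$ cycles. Each path or cycle lies within one vertex. So there are at most $\binom{2m}t\frac{(2m-t)!}{z_{\mu\setminus\nu}}(2m-1)!!\,n^{t+n}$ records. By \eqref{eq:z} the number of graphs is at most
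\begin{equation}\label{eq:forget}
W(\mu)\,e^{-A(\nu)}\,n^n .
\end{equation}
It remains to gain a factor $e^{-ct}$ for irregular graphs when $t\ge n\log^2n$. Fix $L$ and $\varphi'$, choose $\alpha$ uniformly, and throw the paths independently into $n$ bins. We bound the probability that there are at most $n$ cycles and that some set $U$ of bins receives at most $(|U|/n-\eps)2m$ darts.

We generate $\alpha$ as follows. Start with a uniform matching of the darts outside $L$, together with one dart of $L$ if $t$ is odd. Add the other darts of $L$ two at a time. Match the first new dart to a uniformly random other dart present, and, if this breaks a pair, match the second new dart to the dart set free. An initial dart is \emph{hit} if its pair is ever broken.

Let $b=\lceil100m/(\eps t)\rceil$. Cut each initial cycle or path of $\varphi'\alpha$ into \emph{blocks} of $b$ consecutive darts and a remainder of fewer than $b$ darts. There are at most $\eps t/50$ blocks. A given set of at least $\eps m/4$ darts escapes being hit with probability at most $(1-\eps/8)^{\lfloor t/2\rfloor}$. By a union bound over sets of blocks, the blocks with no hit dart cover fewer than $\eps m/4$ darts, except with probability $e^{-\eps t/25}$.

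Apart from at most two darts, a final path or cycle is an interval of an initial one, with no dart hit. If it has at least $10b$ darts, then half of them lie in blocks with no hit dart. So such paths and cycles cover at most $\eps m/2$ darts. If there are at most $n$ cycles, the shorter cycles cover at most $10bn=o(m)$ darts. Thus the paths with fewer than $10b$ darts cover at least $(1-\eps/2)2m$ darts. The squares of their sizes sum to at most $20bm$.

By Hoeffding's inequality, a given $U$ receives too few darts with probability at most $\exp(-\eps^2m/(10b))=\exp(-\Omega(t))$. There are $2^n=e^{o(t)}$ sets $U$.
\end{proof}

\subsection{Rearranging the long faces}
\begin{lem}\label{lem:sum}
Fix $c>0$. Let $\mu$ be a partition of $2m=O(g)$ with $t:=|\bar\mu|\ge n$. Let $\mathcal C$ be the class of permutations of $[t]$ of type $\bar\mu$, let $\psi\in\mathcal C$, and let $N\sim n$ be an integer. Then
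\[
\Sigma:=\sum_{\psi'\in\mathcal C}N^{\cyc(\psi'\psi^{-1})-t}\le\exp\big(P_c(\mu)+O(n\log^3n)\big).
\]
\end{lem}
\begin{proof}
The central element $\sum_\tau N^{\cyc(\tau)}\tau$ acts on the irreducible representation $\lambda$ as the scalar $\prod_{(i,j)\in\lambda}(N+j-i)$, see \cite{Juc}. Expanding in characters gives
\[
\Sigma=\sum_{|\lambda|=t}\frac{\chi_\lambda(\bar\mu)^2}{z_{\bar\mu}}\prod_{(i,j)\in\lambda}\Big(1+\frac{j-i}N\Big).
\]
There are $e^{o(n)}$ terms, so we consider a single $\lambda$. The product vanishes if $\lambda$ has more than $N$ rows. Otherwise it is at most $\prod_iQ(\lambda_i)$, where $Q(a)=\prod_{j=0}^{a-1}(1+j/N)$. Let $r$ be the number of rows longer than $2n^2/t$, so that $r\le(t/n)^2=n^{o(1)}$. The other rows contribute $e^{O(n)}$, because $Q(a)\le e^{a^2/N}$.

\emph{Step 1: removing the long rows.} We use Schur functions, in the notation of \cite[Chapter I]{Mac}. Expanding the Jacobi--Trudi determinant along its first row gives
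\[
s_\lambda=\sum_{i\ge0}(-1)^ih_{\lambda_1+i}\,s_{(\lambda_2,\lambda_3,\dots)/(1^i)} .
\]
The skew function is a sum of distinct Schur functions, each obtained by removing at most one box from every row. After $r$ iterations, $s_\lambda$ is a signed sum of $e^{O(r\sqrt t)}=e^{o(n)}$ terms $h_{t_1}\cdots h_{t_r}s_{\tilde\lambda}$, with $t_i\ge\lambda_i-r\ge n^2/t$.

The character of such a term, evaluated at $\bar\mu$, is $\sum\binom{\bar\mu}\nu Y\chi_{\tilde\lambda}(\bar\mu\setminus\nu)$. The sum is over the $e^{o(n)}$ choices of $\nu=\nu^1\cup\dots\cup\nu^r\subseteq\bar\mu$ with $|\nu^i|=t_i$, and $Y$ is the number of ways to distribute the parts of $\nu$ into groups of types $\nu^1,\dots,\nu^r$. By orthogonality, $\chi_{\tilde\lambda}(\bar\mu\setminus\nu)^2\le z_{\bar\mu\setminus\nu}$. With \eqref{eq:z} we find that, for one such choice,
\begin{equation}\label{eq:rows}
\Sigma\le e^{O(n)}\binom{\bar\mu}\nu\frac{Y^2}{z_\nu}\prod_{i=1}^rQ(t_i).
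\end{equation}

\emph{Step 2: merging the rows.} Let $u=|\nu|$. If $u\le n\log^2n$, then the right-hand side of \eqref{eq:rows} is $e^{O(n\log^3n)}$ and we are done. So let $u$ be larger. Since $\nu^i$ has at most $t_i/k_0$ parts, the multinomial theorem gives $\log Y\le k_0^{-1}\sum t_i\log(u/t_i)$.

The function $\bar Q(a)=a^{-1}\log Q(a)$ is increasing and lies between $\log(a/N)-1$ and $\log(1+a/N)$. If $t_i\le u/\log n$, then $\bar Q(u)-\bar Q(t_i)\ge\log\log n-O(1)$, which exceeds $2k_0^{-1}\log(u/t_i)=O(1)$. Otherwise $2k_0^{-1}\log(u/t_i)=o(1)$. Hence
\[
Y^2\prod_iQ(t_i)\le Q(u)e^{o(u)}=u!\,n^{-u}e^{o(u)} .
\]
So $\log\Sigma\le\Phi(\nu)+O(n)$, where $\Phi(\nu):=A(\nu)+\log\binom{\bar\mu}\nu+c|\nu|/2$.

\emph{Step 3: the binomial coefficient.} Now let $\nu\subseteq\bar\mu$ maximise $\Phi$, and let $s_k$ be its multiplicities. We may again assume $u=|\nu|\ge n\log^2n$. It suffices to show that $\log\binom{\bar\mu}\nu=o(u)$.

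Consider the parts $k$ of $\nu$ with $s_k\le f_k/4$. Let there be $s'$ of them, with sum $u'$. Removing all of them and doubling all of them both give sub-multisets of $\bar\mu$. By maximality,
\[
0\ge\log\frac{(u+u')!\,(u-u')!}{u!^2}+\sum_{k:\,s_k\le f_k/4}\log\frac{\binom{f_k}{2s_k}}{\binom{f_k}{s_k}^2\binom{2s_k}{s_k}}\ge\frac{u'^2}{2u}-s'\log32 .
\]
As $s'\le u'/k_0$, we get $s'\le8u/k_0^2$. Since $\log(t/u)=O(\kappa)$,
\[
\log\binom{\bar\mu}\nu\le\sum_{k:\,s_k>f_k/4}f_k+\log\binom t{s'}\le\frac{4u}{k_0}+O\Big(\frac{u\kappa}{k_0^2}\Big)=o(u).\qedhere
\]
\end{proof}

\subsection{A lower bound on the number of graphs}
\begin{lem}\label{lem:many}
Fix $c>0$. Let $\mu$ be a tame partition of $2m=\Theta(g)$ with $m-f\le2g$ and $|\bar\mu|\ge n\log^2n$. Then
\[
|\cS_g(n)|\ge W(\mu)\exp\big(-P_c(\mu)-O(T/\log^4n)\big).
\]
\end{lem}
\begin{proof}
Let $t=|\bar\mu|$. By tameness, $t\le g2^{-k_0+o(\kappa)}$. Fix a set $L$ of $t$ darts and a permutation $\varphi_0$ that is the identity on $L$ and has type $\mu\setminus\bar\mu$ elsewhere. Let $\mathcal C$ be the set of permutations of $L$ of type $\bar\mu$. For a uniform matching $\alpha$ and a uniform $\psi\in\mathcal C$, let $H$ be the map with faces $\varphi_0\psi$.

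\emph{Step 1: the cycles of $\varphi_0\alpha$.} Regard the cycles of $\varphi_0$ as polygons, and $\alpha$ as a random multigraph on them. At most $2m^{2/3}$ cycles of $\varphi_0\alpha$ are longer than $m^{1/3}$. Follow $\varphi_0\alpha$ from a given dart for $m^{1/3}$ steps, exposing $\alpha$ as needed. A newly exposed pair leads to a polygon already visited with probability $O(k_0m^{-1/3})$ in total. If this does not happen and the cycle closes, then it is the contour of a tree component of the multigraph.

The leaves of such a tree are darts of $L$, and its other nodes have degree at least $3$. So two of its leaves are adjacent or have a common neighbour. The expected number of such pairs is $O(t^2/m+\sum k^2f_k\,t^2/m^2)=O(t^2/m)$. Hence $\cyc(\varphi_0\alpha)$ has expectation $O(t^2/m+k_0m^{2/3})$.

Switching two pairs of $\alpha$ changes $\cyc(\varphi_0\alpha)$ by at most $2$. By Azuma's inequality for random matchings \cite[Theorem 2.19]{Wor}, except with probability $\exp(-\Omega(n\log^2n))$,
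\begin{equation}\label{eq:J}
\cyc(\varphi_0\alpha)\le J:=Ct^2/m+\sqrt{mn}\,\log n .
\end{equation}
By \eqref{eq:T} we have $n\log^3n\le J\le T/\log^5n$.

\emph{Step 2: constructing graphs.} Choose $v=n/\log n+O(1)$ with $m-v-f$ even. By Lemma~\ref{lem:count}, $H$ is hyperbolic with $v$ vertices with probability at least $1/(v!(2m)^v)=e^{-O(n)}$. Conditionally on this, Lemma~\ref{lem:noose} applies. For $r\le k_0$ it bounds the expected number of bad nooses of length $r$ by
\[
2^{r(2\beta\kappa-r)+o(\kappa^2)}\le n^{(y-\delta)(1/y+\delta)+o(1)}=n^{1-\Omega(1)}.
\]
Call $(\alpha,\psi)$ \emph{nice} if \eqref{eq:J} holds and $H$ is hyperbolic with $v$ vertices, at most $C$ components, and at most $n$ faces that are $k_0$-bad. There are at least $(2m-1)!!\,|\mathcal C|\,e^{-O(n)}$ nice pairs. For each of them $H$ has total genus at most $(m-f-v)/2+C\le g$.

For a nice pair, cut every cycle of $\sigma$ into as few intervals as possible with at most $\lceil t/(n-v)\rceil$ darts of $L$ each. There are at most $n$ intervals in all. Give them distinct labels in $[n]$ by a fixed rule, and let $\iota(a)$ be the label of the dart $a$. Each label occurs at most $t/N$ times in $L$, for a fixed integer $N\sim n$.

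The pair $(\alpha,\iota)$ describes a multigraph on $[n]$. It arises from $H$ by splitting vertices into intervals, so its genus is at most $g$. Deleting the edges on bad faces leaves a graph $G\in\cS_g(n)$, by Lemma~\ref{lem:decode}(c).

Given $G$, guess the bad faces, with the labels of their darts, and guess which labels came from the same vertex of $H$. There are $e^{O(n\log^2n)}$ guesses. They determine the multigraph of $H$ and, by Lemma~\ref{lem:decode}(d), its short faces up to orientation. The orientation of one face fixes that of its neighbours. The map with faces $\varphi_0$ and edges $\alpha$ has at most $J$ components, so there are at most $2^J$ orientations. We now know $(\alpha,\iota)$ up to the centraliser of $\varphi_0$, which has order $t!\,z_{\mu\setminus\bar\mu}$. If $X$ is the number of distinct pairs $(\alpha,\iota)$ that arise, then
\begin{equation}\label{eq:X}
|\cS_g(n)|\ge Xe^{-O(J)}/(t!\,z_{\mu\setminus\bar\mu}).
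\end{equation}

\emph{Step 3: the second moment.} We count the triples $(\alpha,\psi,\psi')$ such that $(\alpha,\psi)$ and $(\alpha,\psi')$ are nice and give the same $\iota$. Let $\theta$ be the first return map of $\varphi_0\alpha$ to $L$. The first return map of $\sigma$ to $L$ is $\psi\theta$. So each of $\psi\theta$ and $\psi'\theta$ preserves the labels of all but at most $n$ darts of $L$. Hence $\tau=\psi'\psi^{-1}$ preserves the labels of all but at most $2n$ darts.

Fix $\psi$, $\psi'$, and the number $t_i\le t/N$ of darts of $L$ with label $i$, for each $i$. There are $e^{O(n\log n)}$ choices of the $t_i$. Put $\Pi=\prod(t_i/t)^{t_i}$. We choose in turn $\iota|_L$, $\theta$, and $\alpha$.
\begin{itemize}
\item After guessing the at most $2n$ exceptions, $\iota|_L$ is constant on the classes of a partition with at most $\cyc(\tau)+2n$ classes. Independent labels with probabilities $t_i/t$ have this property with probability at most $N^{\cyc(\tau)+2n-t}$, and each admissible labelling has probability $\Pi$. So there are at most $e^{O(n\log n)}N^{\cyc(\tau)-t}/\Pi$ choices of $\iota|_L$.
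\item Since $\psi\theta$ preserves all but at most $n$ labels, there are at most $e^{O(n\log n)}\prod t_i!=e^{O(n\log n)}\,t!\,\Pi$ choices of $\theta$.
\item For uniform $\alpha$, the law of $\theta$ is invariant under conjugation. A permutation of $L$ with at most $J$ cycles has at least $t!/t^J$ conjugates. So there are at most $(2m-1)!!\,t^J/t!$ choices of $\alpha$.
\end{itemize}
Thus there are at most $(2m-1)!!\,|\mathcal C|\,\Sigma\,e^{O(J\log n)}$ triples, with $\Sigma$ as in Lemma~\ref{lem:sum}. By the Cauchy--Schwarz inequality, $X\ge(2m-1)!!\,|\mathcal C|\,\Sigma^{-1}e^{-O(J\log n)}$. As $|\mathcal C|=t!/z_{\bar\mu}$, the lemma follows from \eqref{eq:X} and Lemma~\ref{lem:sum}.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:lin}}
By Lemma~\ref{lem:leaves}, whp there are at least $\rho n$ leaves. Lemma~\ref{lem:split} then gives $\Delta(S)=O(\log n)$ whp.

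For the lower bound let $a=\lfloor c\log n\rfloor$, and let $G$ have at least $\rho n$ leaves and $\Delta(G)<a$. Choose distinct leaves $u_0,\dots,u_a$ and delete their edges. Add the path $u_1\cdots u_a$. Join $u_0$ to all of $u_1,\dots,u_a$ and to one further vertex. The new graph lies in $\cS_g(n)$, and $u_0$ is its only vertex of degree $a+1$. So it arises in at most $2n^{a+1}$ ways. The proportion of such graphs $G$ is therefore at most
\[
\frac{2n^{a+1}}{(\rho n-a)^{a+1}(n-a-1)},
\]
which is $o(1)$ if $c>0$ is small. \qed

\subsection{Proof of Theorem~\ref{thm:sub}}
Fix $\beta^2<\gamma<\gamma'<1$. Consider three sets of vertex letters: those with $i=1$, those of degree at most $d^{\,y}$, and those of degree at least $(1-\gamma')d\log d\log n$. The degree of a vertex letter has law proportional to $q^k/k$. So by Lemma~\ref{lem:par}, the expected numbers of such letters among $M$ random letters are
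\[
(1+o(1))xn,\qquad(y+o(1))n,\qquad\text{and at least }n^{\gamma'-o(1)}.
\]
Let $Y_1$ be the sum of the entries $i,i'$ of a letter, and $Y_2$ the sum of those among them that are at least $2$. By \eqref{eq:dec}, $2^{Y_1}$ has mean $1+O(x)$ and $2^{Y_2}$ has mean $1+O(x^2)$.

We apply Chernoff's bound to a random word with $m\le7g$ letters, noting that $x^2M=n^{1-o(1)}$. Except with probability $\exp(-n^\gamma)$, if the word has $2g-O(n^\gamma)$ stars, then
\begin{itemize}
\item $m\sim M$, and the three counts above are asymptotic to their expectations;
\item $Y_1$ and $Y_2$ sum to $O(xM)$ and $O(x^2M)$ over the word.
\end{itemize}
These properties depend only on the profile. By Theorem~\ref{thm:transfer}, whp they hold for the profile of $S$, and $S$ has at most $n^\gamma$ exceptional vertices.

Since $xM=O(n/\log d)$, only $o(n)$ vertices, and hence only $o(n)$ edges, lie outside the $7$-core. This gives the average degree and statement (b). A decoration of size one contains a leaf exactly if it decorates a vertex. So $S$ has $(1+o(1))xn+O(x^2M+n^\gamma)=(1+o(1))xn$ leaves, which completes (a).

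The upper bound in (c) now follows from Lemma~\ref{lem:split} with $\rho=(1-o(1))x$. The third set of letters gives $\Delta(S)\ge(1-\gamma')d\log d\log n$, and $\gamma'>\beta^2$ was arbitrary. \qed

\subsection{Proof of Theorem~\ref{thm:sup}}
We use the notation of Section~\ref{sec:long}. Let $u=2g+n-2$, and let $\mathcal T$ be the set of partitions with all parts at least $3$ and $\sum(k-2)f_k=2u$, that is, $m-f=u$. Then $|\mathcal T|=e^{o(n)}$ and $u\le m\le3u$. By Theorem~\ref{thm:conn}, whp $S$ is connected and has an embedding with face type in $\mathcal T$.

Fix $\eps\in(0,1)$ and take $c$ from Lemma~\ref{lem:irr}. Let $\mu\in\mathcal T$ maximise $\log W-P_c$, with maximum $\Lambda$. At most $\exp(\Lambda+O(n\log^3n))$ of the graphs just described are $\eps$-irregular. We will show that
\begin{equation}\label{eq:goal}
\log|\cS_g(n)|\ge\Lambda+I/2,\qquad\text{where }I:=\lfloor T/\log^3n\rfloor .
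\end{equation}
Then whp $S$ is not $\eps$-irregular. Taking for $U$ the set of vertices of degree below the average, we see that $\sum_v|\deg v-2m/n|\le4\eps m$. As $\eps$ is arbitrary, almost all degrees are asymptotic to the average.

\emph{The maximiser is tame.} Let a random symbol be a star with probability $p_0=6-8\log2$, and the number $k\ge3$ with probability $2^{3-k}/k$. For $\tilde\mu\in\mathcal T$ of size $2m$, let $p(\tilde\mu)$ be the probability that $m$ independent symbols consist of $u$ stars and the parts of $\tilde\mu$. Then
\[
W(\tilde\mu)=\frac{(2m-1)!!}{2^mm!}\,u!\,(8/p_0)^u\,p(\tilde\mu).
\]
Define $\mu^*\in\mathcal T$ by $f_k=\lfloor u2^{3-k}/(kp_0)\rfloor$ for $4\le k<k_0$ and $f_k=0$ for $k\ge k_0$. This forces $f_3\sim u/(3p_0)$. By Stirling's formula, $p(\mu^*)=e^{-o(g)}$. As $P_c(\mu^*)=0$, we have $\log W(\mu)\ge\Lambda\ge\log W(\mu^*)$, so $p(\mu)=e^{-o(g)}$. By Chernoff's bound, $\mu$ satisfies $m\sim u/p_0\sim dn/2$ and $3f_3\sim m$, and all its parts are $o(m)$.

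The same bound, together with \eqref{eq:forget} for $\nu=\emptyset$, shows that the graphs with $|2m/n-d|\ge\eps d$ and face type in $\mathcal T$ number at most $e^{\Lambda-\Omega(g)}$. So \eqref{eq:goal} also gives the average degree.

Replacing a part $k\ge4$ of $\mu$ by $k-2$ parts equal to $3$ stays within $\mathcal T$ and does not increase $P_c$. It multiplies $W$ by
\begin{equation}\label{eq:move}
\frac{kf_k\prod_{i=1}^{k-3}(2m+2i-1)}{\prod_{i=1}^{k-2}3(f_3+i)}=\frac{kf_k}m\,(2+o(1))^{k-3}.
\end{equation}
By maximality this is at most $1$. Hence $\mu$ is tame.

\emph{Improving on the maximiser.} We find a tame $\mu'\in\mathcal T$ with at least $I$ long parts and
\begin{equation}\label{eq:better}
\log W(\mu')-P_{c/2}(\mu')\ge\Lambda+I-n .
\end{equation}

Suppose first that $f_{k_1}\ge T$. Let $\nu$ consist of $s=\lceil T\rceil$ parts $k_1$, and put $t=k_1s$. Since $(T/n)^{k_1}=n$,
\[
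P_c(\mu)\ge A(\nu)\ge s\big(k_1\log(t/(en))-\log t\big)\ge s\big(k_1\log(k_1/e)-O(\kappa)\big)\ge T .
\]
Every $\nu$ with $|\nu|\le T/\log n$ has $A(\nu)+c|\nu|\le O(\kappa|\nu|)=o(T)$. For every other $\nu$, halving $c$ lowers this quantity by more than $I$. So $\mu'=\mu$ satisfies \eqref{eq:better}.

Now suppose that $f_{k_1}<T$. Obtain $\mu'$ by replacing $k_1-2$ parts equal to $3$ by one part $k_1$, and doing this $I$ times. By \eqref{eq:move} and \eqref{eq:T}, each replacement multiplies $W$ by at least $e$, and $\mu'$ is tame. It remains to show that $P_{c/2}(\mu')\le P_c(\mu)+n$. Any multiset $\nu'$ of long parts of $\mu'$ consists of some $\nu\subseteq\bar\mu$ and $i\le I$ further parts $k_1$. We have
\[
\big(A(\nu')+c|\nu'|\big)-\big(A(\nu)+c|\nu|\big)\le ik_1\log\big(e^c|\nu'|/n\big)-\log i! .
\]
If $|\nu'|\le T/\log n$, the right-hand side is at most $\log(n^i/i!)\le n$. Otherwise it is at most $O(I\kappa^2)\le c|\nu'|/2$. This proves \eqref{eq:better}.

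Finally remove $2n$ parts equal to $3$ from $\mu'$. This makes $m-f\le2g$, keeps the partition tame, leaves $P_{c/2}$ unchanged, and lowers $\log W$ by $O(n\log n)$. Lemma~\ref{lem:many}, applied with $c/2$, now gives \eqref{eq:goal}. \qed

\section{Discussion}\label{sec:disc}
Several questions remain. For $0<\beta<1$ the bounds in Theorem~\ref{thm:sub}(c) differ by the factor $1-\beta^2$, and we expect the upper bound to be the truth. For $g=\Theta(n)$ we do not know the leading constant of $\Delta$. For $\beta>1$ our proof controls almost all degrees but not the largest one, and we have not treated $\beta=1$.

Theorem~\ref{thm:sup} covers every fixed $\beta>1$. We expect almost regularity for all larger genus as well, but the estimates of Section~\ref{sec:long} use $\log(g/n)=O(\sqrt{\log n})$. Finally, one can prescribe the number of edges as well as the genus, and ask for the full range of $m$ and $g$ in which the two point concentration of \cite{KM1} holds.

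\appendix
\section{Proof of Lemma~\ref{lem:par}}\label{app}
Put $V(x)=\sum V_ix^i$ and $F_k(x)=\sum F_{k,i}x^i$, and write $q=1-xs$. The mean degree and the mean length both equal $2$ exactly if
\[
wV(x)q^7=2s\qquad\text{and}\qquad w\sum_{k\ge3}\zeta^kF_k(x)=2 .
\]
By \eqref{eq:dec} both sides are analytic near $(x,s,\zeta)=(0,4,1/2)$. At $x=0$ the equations read $s=\zeta^{-2}$ and $\zeta/(1-\zeta)=1$, with the non-degenerate solution $(s,\zeta)=(4,1/2)$. By the implicit function theorem there is a continuous solution $s=4+O(x)$, $\zeta=1/2+O(x)$ for small $x>0$. It has $w=8+O(x)$.

As $x\to0$, the probability of a face letter tends to $\sum_{k\ge3}2^{3-k}/k=8\log2-5$. The probability of a vertex letter is $wxV(x)\sum_{k\ge7}q^k/k\sim8x\log(1/x)$, and the mean order exceeds it by $O(x)$. Hence $p\to6-8\log2$.

The mean order divided by $p$ is positive, continuous in $x$, and tends to $0$ with $x$. Since $n/g\to0$, it equals $n/(2g)$ for some $x=x(n)\to0$. Then $M=2g/p\sim dn/2$ and $8x\log(1/x)\sim n/M\sim2/d$. This gives $4x\sim1/(d\log d)$. \qed

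\end{document}
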